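# Discontinuous adsorption and rectangular hysteresis loops in the local mean-field theory of dilute gels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the local mean-field equations of a wetting lattice gas in a dilute, disordered gel, directly in the thermodynamic limit. For gels that are uniformly fractal with dimension below two, and in an interval of temperatures below $T_c$, we prove that the adsorption isotherm is discontinuous at every sufficiently high finite porosity. The jump covers almost the whole gap between the vapor and liquid densities. For Poisson gels made of strands and aggregates, we prove at every $T<T_c$ that both branches tend to step functions as the porosity tends to one. With strands, the limiting rectangle has nonzero width for all $T\le0.45\,T_c$.

## I. INTRODUCTION

Quenched disorder can turn an abrupt hysteretic transition into a gradual one. Helium in silica aerogels is a well-known example. Its sorption loop is smooth in dense samples and nearly rectangular in light ones [1], and the adsorption branch also depends on temperature and microstructure [2].

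Detcheverry, Kierlik, Rosinberg and Tarjus (DKRT) [3] reproduced this change with the local mean-field theory of Ref. [4]. They modeled the gel by diffusion-limited cluster aggregation (DLCA). Their finite-size analysis at $T/T_c=0.45$ indicated gradual isotherms at 87% porosity and discontinuous ones at 95%. They related the adsorption jump to the infinite avalanche of the random-field Ising model (RFIM) [5], and desorption to depinning from the outer surface [6]. The temperature dependence and the avalanche statistics were explored later [7].

This evidence is numerical, and rare regions make the extrapolation to infinite size delicate [8]. Exact solutions are available on tree-like graphs [9]. In finite dimension, the closest rigorous work that we know is by Ding, Yang and Zhuang [10]. They show that, in the driven zero-temperature Gaussian RFIM in two and three dimensions, most spins flip near a single field as the disorder vanishes. They leave open whether the spins flip simultaneously. Two questions thus arise for the fluid. Can its isotherm have a true jump at finite porosity? At which temperatures does dilution make the loop rectangular?

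We answer these questions for the equations and lattice of DKRT, with two classes of gels in place of DLCA. No simulation is used. The gels are defined in Sec. II, and Sec. III sets out the theory and three lemmas. Section IV states and proves the results. Section V discusses their scope.

## II. LATTICE MODEL AND GEL STRUCTURE

The bcc lattice consists of the points of $\mathbb Z^3$ whose coordinates have equal parity, with bonds $(\pm1,\pm1,\pm1)$. Each site is a gel site or a pore, and $p$ is the probability of a pore. We set $w_{ff}=k_B=1$, so that $T_c=2$ and $\mu_{sat}=-4$. The solid-fluid coupling is any $y\ge1$; DKRT take $y=2$.

**Fractal gels.** These are stationary ergodic gels with the following almost sure property, for some $A$, $\xi$ and $d_f<2$. Whenever $1\le r\le r'\le\xi$, the gel in any ball of radius $r'$ can be covered by $A(r'/r)^{d_f}$ balls of radius $r$. It follows that $1-p\le CA\,\xi^{d_f-3}$.

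No independence is assumed, and the gel may be connected. Examples are Ahlfors-regular networks of dimension $d_f$ and mesh size $\xi$, and their stationary ergodic random subsets. For comparison, DKRT measure $d_f\approx1.85$.

**Poisson gels.** These are unions of *units* of two kinds:

- *strands*, which are the full lines of sites along the four bond directions, all with the same weight;
- *aggregates*, which are the translates of finitely many finite shapes (single sites or DLCA clusters, for instance), with a weight for each shape.

Either kind may be absent. The weights of the units containing the origin sum to one. A unit of weight $\nu$ is present with probability $1-e^{-t\nu}$, independently of the others, so $p=e^{-t}$. These gels are ergodic. The union of $k$ independent gels of parameter $t$ is a gel of parameter $kt$.

## III. LOCAL MEAN-FIELD THEORY AND COMPARISON LEMMAS

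Let $u_i$ be the fluid density on pores, and put $u_i=y$ on gel sites. Equation (3) of DKRT becomes

$$u_i=F\Big(\mu+\sum_{j/i}u_j\Big),\qquad F(h)=\frac1{1+e^{-h/T}},\tag{1}$$

at every pore, where the sum runs over the eight neighbors. We call $u$ a subsolution or a supersolution if (1) holds with $\le$ or $\ge$. The equation is monotone. Hence subsolutions lie below the maximal solution, and supersolutions lie above the minimal one.

Let $\rho_g$ and $\rho_l$ be the smallest and largest roots of $r=F(\mu+8r)$. Between the spinodals $\mu_-<\mu<\mu_+$, we have $\rho_g<\frac12<\rho_l$, and there is a middle root $\rho_u$ that decreases strictly with $\mu$. The vapor spinodal density $\rho_s<\frac12$ satisfies $8\rho_s(1-\rho_s)=T$. Since $y\ge1$, every solution is at least $\rho_g$. A site more than $n$ steps from the gel has

$$u_i\le r_n,\qquad\text{where } r_0=1,\quad r_{n+1}=F(\mu+8r_n)\downarrow\rho_l.\tag{2}$$

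The chemical potential is swept slowly, and (1) is iterated from the previous state. By the no-passing property [5,11], adsorption follows the minimal solution $U^{ads}$. This is the increasing limit of the minimal solutions in finite boxes with empty exterior. It is left-continuous in $\mu$.

For desorption, we place a reservoir with $u=\rho_g$ in the half-space $x_1\le-D$, so that the sample has a [100] face, and take the maximal solution. This solution increases with $D$. Its limit $U^{des}$ is the state deep inside the sample. The reservoir has no effect on adsorption in this limit, because the corresponding minimal solution lies between the box solutions and $U^{ads}$.

Both $U^{ads}$ and $U^{des}$ solve (1), are translation covariant, and increase with $\mu$ and with the gel. Below, $U$ denotes either one. The isotherms $\rho^{ads}$ and $\rho^{des}$ are given by $\mathbb E\,U_0-y(1-p)$.

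The first lemma is a form of the sliding method [12]. Let $\psi$ be continuous on $\mathbb R^3$ and equal to $\psi_\infty$ for $|x|\ge R$. Write $\psi_z=\psi(\cdot-z)$.

**Lemma 1.** (i) *Suppose that $\psi<1$, that $\psi_\infty<\rho_g$, and that every $\psi_z$ is a strict subsolution of the gel-free equation. If a solution satisfies $u\ge\psi_z$ for one $z$, then $u\ge\max\psi$ everywhere.*

(ii) *Suppose that $\min\psi>\rho_g$ and that every $\psi_z$ is a strict supersolution of the gel-free equation. Let $u$ be a solution with a reservoir. Let $z$ follow a path along which the ball $B(z,R+2)$ contains no gel and has $u<\psi_\infty$. If $u\le\psi_z$ in this ball initially, the inequality persists along the path.*

*Proof.* Move $z$ continuously. The inequality can fail only after a contact $u_i=\psi_z(i)$. By the hypotheses, $i$ is then a pore of the sample with $|i-z|<R$, and the inequality holds at its neighbors. Equation (1) at $i$ contradicts strictness. ∎

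**Lemma 2.** *If $\mu<\mu_+$ and $\rho_g<s<\rho_s$, then $\mathbb E(U_0-\rho_g)\le C\,\mathbb P(U_0\ge s)$. If $\mu>\mu_-$ and $U\ge\rho_l$ almost surely, then $\mathbb E(U_0-\rho_l)\le C(1-p)$.*

*Proof.* Put $\delta_i=U_i-\rho_g\ge0$ and $k=8s(1-s)/T<1$. When $U_0<s$, the identity $F'=F(1-F)/T$ gives $\delta_0\le\frac k8\sum_{j/0}\delta_j$. By stationarity, $\mathbb E\delta_0\le k\,\mathbb E\delta_0+y\,\mathbb P(U_0\ge s)$. The second claim is proved in the same way, with $k=8\rho_l(1-\rho_l)/T$. ∎

The third lemma uses the superposition argument of Bollobás and Thomason [13].

**Lemma 3.** *For a Poisson gel, as $t\to0$, $U_0$ converges in probability to a constant $m(\mu)$, and $U\ge m$ almost surely for every $t>0$. There is a threshold $\mu^\circ\in[\mu_-,\mu_+]$ such that, between the spinodals, $m=\rho_g$ for $\mu<\mu^\circ$ and $m=\rho_l$ for $\mu>\mu^\circ$. In both cases $\mathbb E\,U_0=m+O(1-p)$.*

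*Proof.* The essential infimum of $U_0$ decreases as $t$ decreases. Let $m$ be its limit. For $s>m$, choose $t_0$ with $\theta=\mathbb P_{t_0}(U_0<s)>0$.

If $U_0<s$ in a union of $k$ gels, then $U_0<s$ in each of them. For $kt\le t_0$ this gives

$$\theta\le\mathbb P_{kt}(U_0<s)\le\mathbb P_t(U_0<s)^k.$$

Taking $k=\lfloor t_0/t\rfloor$, we obtain $\mathbb P_t(U_0\ge s)\le Ct$. Thus $U_0\to m$ in probability.

The same holds at the eight neighbors, so (1) gives $m=F(\mu+8m)$. Now $m$ is nondecreasing in $\mu$, whereas $\rho_u$ is strictly decreasing. Once $m\ge\rho_u$, we therefore have $m=\rho_l$ at all larger $\mu$. Lemma 2 gives the error term. ∎

## IV. RESULTS AND DISCUSSION

Let $\epsilon$ be the value of $\rho_l-\rho_g$ at saturation. Near $T_c$, the width of the liquid-vapor interface is of order $1/\epsilon$.

**Theorem 1 (fractal gels).** *Fix $A$, $d_f<2$ and $0<\kappa<1$. There exist $c=c(A,d_f)>0$, $T_0<T_c$ and $L_0$ such that the following hold for $T_0<T<T_c$, all $y\ge1$, and every fractal gel with $\xi\ge L_0/\epsilon$.*

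(a) *There is a nonrandom $\mu_A\ge\mu_{sat}+c\epsilon^3$ such that every pore has $U^{ads}\ge\rho_l$ for $\mu>\mu_A$, and*

$$\rho^{ads}(\mu_A+0)-\rho^{ads}(\mu_A)\ \ge\ (1-\kappa)\,[\rho_l(\mu_A)-\rho_g(\mu_A)]>0.$$

(b) *As $\xi\to\infty$ at fixed $T$, $\rho^{des}\to\rho_g$ for $\mu\le\mu_{sat}-\kappa c\epsilon^3$, and $\rho^{des}\to\rho_l$ for $\mu>\mu_{sat}$.*

**Theorem 2 (Poisson gels).** *For every $T<T_c$ and $y\ge1$ there are thresholds*

$$\mu_-<\mu_D^\circ\le\mu_{sat}\le\mu_A^\circ<\mu_+$$

*with the following property. At each $\mu$ between the spinodals, $\rho^{ads}=\rho_g+O(1-p)$ if $\mu<\mu_A^\circ$, and $\rho^{ads}=\rho_l+O(1-p)$ if $\mu>\mu_A^\circ$. The same holds for $\rho^{des}$ with $\mu_D^\circ$. If the gel contains strands and $T\le0.45\,T_c$, then $\mu_D^\circ\le\mu_{sat}-0.05$.*

By Lemma 3, only the inequalities on the thresholds remain to be proved in Theorem 2. We treat the three isotherms in turn.

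### A. Adsorption

We begin with Theorem 1(a). The proof shows that a large droplet can invade the sample at a supersaturation too small for the gel to nucleate one.

#### 1. Scaled equation and interior bounds

Put $2u-1=\epsilon w$ and $\mu=-4+2\epsilon^3f$, and multiply all lengths by $\epsilon$. We write $X=\epsilon x$ and

$$\int=\epsilon^3\sum_i,\qquad\Delta_\epsilon w_i=\frac1{4\epsilon^2}\sum_{j/i}(w_j-w_i),\qquad|\nabla w|_i^2=\frac1{8\epsilon^2}\sum_{j/i}(w_j-w_i)^2.$$

Using $T\operatorname{artanh}\epsilon=2\epsilon$, Eq. (1) becomes

$$\Delta_\epsilon w=W'(w)-f,\qquad W'(w)=T\sum_{n\ge1}\epsilon^{2n-2}\,\frac{w^{2n+1}-w}{2n+1}.\tag{3}$$

We normalize $W(\pm1)=0$. As $\epsilon\to0$, $W\to W_0=(w^2-1)^2/6$ and $\Delta_\epsilon\to\Delta$. The grand potential is, up to constants,

$$\mathcal E=\int\Big[\tfrac12|\nabla w|^2+W(w)-fw\Big].$$

For small $\epsilon$, the spinodal $\mu_+$ corresponds to some $f<1$. In Secs. IV A 1–4 we take $0\le f\le1$. Constants $C$ do not depend on $\epsilon$, $y$ or the gel. Let $G_a$ be the set of sites within scaled distance $a$ of the gel.

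*Every solution satisfies $w\le M$ outside $G_1$, for an absolute constant $M$.* This is a Keller–Osserman bound [14]. In a gel-free unit ball centered at $z$, put $\beta=M/(1-|X-z|^2)$ with $M\ge8$. Suppose that $w-\beta$ has a positive maximum at a site $i$.

Then $\beta_i<w_i<1/\epsilon$, so $1-|X_i-z|^2>M\epsilon$. The neighbors of $i$ thus lie in the ball and have comparable values of $\beta$. It follows that

$$\Delta_\epsilon w_i\le\Delta_\epsilon\beta_i\le C\beta_i^3/M^2.$$

But (3) gives $\Delta_\epsilon w_i\ge T(\beta_i^3-\beta_i)/3-1$. This is a contradiction for large $M$.

Next, let $w\ge-1$ be a subsolution lying below a solution. Outside $G_1$,

$$\Delta_\epsilon(w+1)^2=2|\nabla w|^2+2(w+1)\Delta_\epsilon w\ge2|\nabla w|^2-C.$$

Multiplying by a smooth cutoff and summing by parts gives

$$\int_B|\nabla w|^2\le C\quad\text{for every ball $B$ of radius $\tfrac14$ centered outside $G_2$}.\tag{4}$$

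#### 2. Large droplets invade the sample

Fix $f_1>0$ and a small $\alpha\in(0,\frac14)$. The function $\tanh(s/\sqrt3)$ solves $Q''=W_0'(Q)$. Flattening its tails gives a smooth monotone $Q$ that equals $\pm1$ for $\pm s\ge L$ and satisfies $|Q''-W_0'(Q)|\le\alpha$. For $R>L$, define

$$\psi(X)=Q(R-|X|)-\alpha.\tag{5}$$

Then

$$\Delta\psi-W_0'(\psi)+f_1\ge f_1-C\alpha-\frac{C\sup|Q'|}{R-L}.$$

Choose $\alpha$ small and then $R$ large, so that this exceeds $f_1/2$. By Taylor expansion, for small $\epsilon$ every translate of $\psi$ is a strict lattice subsolution for all $f\ge f_1$. Lemma 1(i) gives:

(G) *For $f\ge f_1$, a solution with $w\ge1-\alpha$ on one ball of radius $R+L$ has $w\ge1-\alpha$ everywhere.*

Such a solution is at least $\rho_l$. Indeed, $r=\inf u$ satisfies $r\ge F(\mu+8r)$ and $r>\frac12>\rho_u$.

#### 3. The gel does not nucleate such a droplet

We now find $f_0=f_0(A,d_f)>0$ at which the adsorbed state has a pore with $w\le0$. The argument adapts the density estimate of Caffarelli and Córdoba [15]. It uses a one-sided minimality property familiar from mean-convex curvature flow [16].

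Start from $w=-1$ on all pores. Solve (1) at one pore at a time, visiting every pore infinitely often. The iterates are subsolutions and increase to the adsorbed state. Each iterate $w$ satisfies

$$\mathcal E(w)\le\mathcal E(v)\quad\text{whenever }-1\le v\le w\text{ and $v=w$ on the gel}.\tag{6}$$

Only finitely many terms enter this comparison.

To prove (6), note that it is trivial initially. Let $w'$ be the next iterate, obtained by minimizing $\mathcal E$ in one coordinate, and let $v\le w'$. Submodularity and the induction hypothesis give

$$\mathcal E(v)\ge\mathcal E(v\vee w)+\mathcal E(v\wedge w)-\mathcal E(w)\ge\mathcal E(v\vee w).$$

The last quantity is at least $\mathcal E(w')$, because $v\vee w$ differs from $w$ only in the updated coordinate.

Fix an iterate, a center $z$ and a large $K\le\epsilon\xi/3$. Write $B_r=B(z,r)$. The gel in $B_{3K}$ is covered by $N\le A(3K)^{d_f}$ unit balls. Define

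$$e(r)=\int_{B_r\setminus G_4}\big[|\nabla w|^2+W(w)\big],\qquad V(r)=\int_{B_r\setminus G_4}\mathbf 1_{w>0},\qquad Y=e+V.$$

Let $q=|\nabla w|^2+W(w)+\mathbf 1_{w>0}$. Outside $G_1$ we have $(w+1)^2\le Cq$.

For $K\le r\le2K$, introduce the cutoff

$$\zeta=\min\{1,\ (r+2-|X-z|)_+,\ (\operatorname{dist}(X,\text{gel})-3)_+\}$$

and the transition set

$$S=\big[(B_{r+3}\setminus B_r)\cup(G_5\cap B_{r+3})\big]\setminus G_2.$$

At a site of $B_r\setminus G_5$ and at its neighbors, $\zeta=1$. At any other site outside $S$ and at its neighbors, $\zeta=0$. By (4),

$$\int_Sq\le CJ,\qquad J:=Y(r+3)-Y(r)+N\le C(K^2+N).$$

Apply (6) to $v=w-\zeta(w+1)$. On $B_r\setminus G_5$, the quantity $|\nabla v|^2+W(v)$ vanishes. On $S$ it is at most $C[|\nabla w|^2+(w+1)^2]\le Cq$. Also $\int(w-v)\le CK^3$. Therefore

$$e(r)\le C(J+fK^3).\tag{7}$$

Let $h(w)$ equal $0$ for $w\le-\frac12$ and $1$ for $w\ge0$, and be linear in between. Then $|\nabla h(w)|\le C[|\nabla w|^2+W(w)]$, as one sees by considering two cases:

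- If $w_i\in[-\frac34,\frac12]$, then $W(w_i)$ is bounded below, and we use $2a\le a^2+1$.
- Otherwise, $h$ changes along a bond from $i$ only if $w$ changes by at least $\frac14$.

Apply the lattice Sobolev inequality $(\int|\varphi|^{3/2})^{2/3}\le C\int|\nabla\varphi|$ to $\varphi=\zeta h(w)$. Since $h(w)\le Cq$, this gives $V(r)^{2/3}\le C[e(r)+J]$. Combining it with (7) and $e^{2/3}\le e+1$, we obtain

$$Y(r)^{2/3}\le C_1[Y(r+3)-Y(r)]+C_1(N+fK^3+1),\tag{8}$$

with an absolute constant $C_1\ge1$.

Take $f=\gamma/K$ with $\gamma\le1$. **Because $d_f<2$**, we can take $K$ so large that $N+1\le\gamma K^2$.

Suppose that $Y(K)^{2/3}>4C_1\gamma K^2$. Then (8) gives $Y(r+3)\ge Y(r)+Y(r)^{2/3}/(2C_1)$ for $K\le r\le2K$. So $Y^{1/3}$ gains a fixed amount at each step. We conclude that

$$Y(K)\le(4C_1\gamma)^{3/2}K^3\qquad\text{or}\qquad Y(2K)\ge c_1K^3,\tag{9}$$

where $c_1\in(0,1]$ is absolute. Set $\theta=c_1/128$, and fix $\gamma$ so that $(4C_1\gamma)^{3/2}\le\theta/2$.

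We claim that $V(K)\le\theta K^3$ for every center and every iterate. This holds initially. Suppose that it holds for some iterate. A ball of radius $2K$ is covered by 64 balls of radius $K$, so $V(2K)\le c_1K^3/2$. Moreover, (7) gives $e(2K)\le CK^2<c_1K^3/2$ for large $K$.

The second alternative in (9) is thus excluded, and $V(K)\le\theta K^3/2$ at every center. One update changes $V$ by at most $\epsilon^3$, so the claim holds for the next iterate.

The bound passes to the limit. Since $B_K\setminus G_4$ has volume at least $K^3/2$, some pore has $w\le0$ at $f_0=\gamma/K$.

#### 4. Position and height of the jump

Take $c=2f_0$, and use $f_1=\kappa f_0$ in (5). Let $f_A$ be the supremum of those $f$ at which $w\ge1-\alpha$ fails somewhere in the adsorbed state. It is nonrandom by ergodicity. It is at least $f_0$, and the corresponding $\mu_A$ is at most $\mu_+$.

For $f>f_A$, the state is at least $\rho_l$ everywhere. For $f_1\le f<f_A$, statement (G) shows that every ball of radius $R+L$ contains a site with $w<1-\alpha$. By left-continuity,

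$$\text{at $f=f_A$, every ball of radius $R+L$ contains a site with }w\le1-\alpha.\tag{10}$$

This already proves a macroscopic discontinuity. Its height is at least $\mathbb E(\rho_l-U_0^{ads})_+$, evaluated at $\mu_A$.

To obtain the factor $1-\kappa$, consider any sequence of systems with $\epsilon\to0$, $\epsilon\xi\to\infty$ and $f_A\to f\in[f_0,1]$. It suffices to show that $w(0)$, taken at $f_A$, tends in probability to the smallest root of $W_0'=f$.

By the covering property, a fixed scaled ball meets the gel with vanishing probability. Away from the gel, $w$ and $\Delta_\epsilon w$ are bounded. The interior gradient estimate for the discrete Laplacian then gives equicontinuity. A subsequence converges in law, locally uniformly, to a bounded stationary random solution of

$$\Delta w=W_0'(w)-f\quad\text{on }\mathbb R^3.$$

Its derivatives are bounded by elliptic regularity.

The adsorbed state exceeds $-1$ and inherits (6) for local perturbations. Its second variation is therefore nonnegative on nonnegative test functions. In the limit,

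$$\int\big[|\nabla\varphi|^2+W_0''(w)\varphi^2\big]\ge0$$

for every compactly supported Lipschitz $\varphi$, since $\varphi$ may be replaced by $|\varphi|$. Inserting a large cutoff and averaging gives

$$\mathcal Q(\varphi):=\mathbb E\big[|\nabla\varphi|^2+W_0''(w)\varphi^2\big]\ge0$$

for bounded Lipschitz fields $\varphi$ that are jointly stationary with $w$.

Take $\varphi=(\partial_1w)_+$. Multiplying $\Delta\partial_1w=W_0''(w)\,\partial_1w$ by $\varphi$ and averaging yields $\mathcal Q(\varphi)=0$. Since $\mathcal Q(\varphi+s)\ge0$ for every real $s$, it follows that $\mathbb E[W_0''(w)\varphi]=0$.

By Kato's inequality, $\Delta\varphi-W_0''(w)\varphi$ is a nonnegative stationary measure. Its mean is zero, so it vanishes. The strong maximum principle then shows that, in each realization, $\varphi$ is either positive everywhere or identically zero.

Since $w$ is bounded, $\partial_1w$ has zero mean on every translation-invariant event. This excludes the first possibility, and then forces $\partial_1w=0$. The same applies to the other coordinates.

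Thus $w$ is a constant root of $W_0'=f$ with $W_0''(w)\ge0$. The largest root exceeds $1$ and is excluded by (10). So $w$ is the smallest root, and Theorem 1(a) is proved. ∎

#### 5. Poisson gels

We return to unscaled variables, at any $T<T_c$, and prove $\mu_A^\circ<\mu_+$.

At $\mu=\mu_+$, we have $F(\mu+8r)>r$ on $[0,\rho_l)$, except at the double root $\rho_s$. Choose a smooth radial function $\varphi$ that decreases from a value $b\in(\frac12,\rho_l)$ at the origin to $0$ outside the unit ball. Choose it so that $\Delta\varphi>0$ on the level set $\varphi=\rho_s$. For $\psi(x)=\varphi(x/R)$,

$$\sum_{j/i}\psi_j=8\psi_i+4R^{-2}\Delta\varphi+O(R^{-3}).\tag{11}$$

Near the level set, the second term makes $\psi$ a strict subsolution when $R$ is large. Elsewhere the bulk inequality has a margin independent of $R$.

By compactness, all translates of $\psi$ remain strict subsolutions at some $\mu_1\in(\mu_{sat},\mu_+)$ with $b<\rho_l(\mu_1)$. Almost surely, some ball of radius $R$ is filled with gel. Lemma 1(i) then gives $U^{ads}\ge b>\frac12$ at $\mu_1$, for every $t>0$. Hence $\mu_A^\circ\le\mu_1$.

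### B. Desorption

The gel-free equation is invariant under $u\to1-u$, $\mu\to-8-\mu$. The droplets constructed above therefore give bubbles that are strict supersolutions. We slide these in from the reservoir.

#### 1. Fractal gels

Fix $T$ and $\mu\le\mu_{sat}-\kappa c\epsilon^3$. The mirror image of (5) has $w=1+\alpha$ outside and $w=-1+\alpha$ inside. By (2), the state is strictly below the outer value at a sufficient distance from the gel. So Lemma 1(ii) applies along any path that stays farther than some $\ell$ from the gel, with $\ell$ independent of $\xi$.

Call an unscaled unit cube a *clear cell* if all its points are that far from the gel. A cube of side about $\xi/2$ contains only $O(\xi^{d_f})=o(\xi^2)$ cells that are not clear. In each axis direction, all but a fraction $o(1)$ of its rows are thus entirely clear.

Join two uniformly chosen cells of the cube by three segments, one along each axis. Each segment lies on a uniformly distributed row, so the path is clear with probability $1-o(1)$. The cube therefore has a connected clear set containing all but a fraction $o(1)$ of its cells.

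The sets of half-overlapping cubes intersect. Together they form a connected set of density $1-o(1)$ that extends arbitrarily far into the reservoir. Sliding the bubble through it gives $w\le-1+\alpha$ at the origin with probability $1-o(1)$.

For small $\epsilon$ this value corresponds to a density below $\rho_s$. Lemma 2 then gives $\rho^{des}\to\rho_g$, which is the first half of Theorem 1(b).

#### 2. Poisson gels: draining precedes the spinodal

At $\mu=-8-\mu_1>\mu_-$, use the bubble $1-\psi$, with $\psi$ as in (11). Tile the plane $x_2=0$ by unit squares. Call a square open if no gel lies within distance $R+2$ of it.

Strands cross this plane transversally and aggregates are bounded. The resulting percolation model thus has finite-range dependence, and its density tends to one as $t\to0$. For small $t$, the Peierls argument gives two facts:

- the origin lies in an infinite open cluster with probability at least $\frac12$;
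- almost surely, open circuits surround every bounded set.

Such a cluster reaches the reservoir for every $D$. By Lemma 1(ii), $U_0^{des}\le1-b<\frac12$ with probability at least $\frac12$. Hence $\mu_D^\circ\ge-8-\mu_1>\mu_-$.

#### 3. Poisson gels: pinning by strands

We construct a liquid pyramid whose faces are pinned by the lattice [17] and whose edges are held by strands. Related blocking structures appear in polluted bootstrap percolation [10,18].

Take $\mu=-4.05$ and $T\le0.9$. A profile $v_k=(1+m_k)/2$ that depends only on the layer $k=(x_1+x_2)/2$ is a subsolution if

$$g(m_k)\le m_{k-1}+m_{k+1}-0.05,\qquad g(m)=2T\operatorname{artanh}m-2m.\tag{12}$$

There is no condition where $m_k=-1$. Set $m_k=-1$ for $k\le0$, $m_1=-a$, $m_2=0.5$, and $m_k=0.94$ for $k\ge3$. Take $a=1$ for $T\le0.8$ and $a=0.9$ for $0.8<T\le0.9$.

For $m>0$, $g(m)$ increases with $T$. It therefore suffices to check the following values.

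| Layer | Temperature | $g(m_k)$ | Right side of (12) |
|---|---|---|---|
| $k\ge3$ | $T\le0.9$ | $<1.25$ | $\ge1.39$ |
| $k=2$, $a=1$ | $T\le0.8$ | $<-0.12$ | $-0.11$ |
| $k=2$, $a=0.9$ | $T\le0.9$ | $<-0.011$ | $-0.01$ |
| $k=1$, $a=0.9$ | $T\ge0.8$ | $<-0.555$ | $-0.55$ |

Place an apex at $(-14n,0,0)$, with $n\ge1$, and put $s=x_1+14n$. On pores, let $u$ be the minimum of $v_k$ over the four indices

$$k=\tfrac12(s\pm x_2),\qquad k=\tfrac12(s\pm x_3).$$

If some index is at most $0$, then $u=0$ and the subsolution inequality is trivial. If at most one index is at most $3$, the inequality follows from (12). All remaining sites satisfy

$$0<s-|x_2|\le6,\qquad0<s-|x_3|\le6.$$

These sites lie on strands that cross the plane $s=0$ within $|x_2|,|x_3|\le6$. There are finitely many such strands. If they are all present, the remaining sites are gel sites, and $u$ is a subsolution for every $D>14n$.

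This event has a fixed positive probability, and different values of $n$ involve disjoint sets of strands. Almost surely it occurs for some $n$. Therefore $U_0^{des}\ge0.97$ almost surely, at every $p<1$, and $\mu_D^\circ\le-4.05$.

### C. Equilibrium

The remaining bounds come from comparison with the equilibrium state. They hold for any stationary gel.

Take a box $\Lambda$ with fixed exterior values in $[0,y]$. Up to a constant, its grand potential is

$$\Omega=\sum_{\text{pores}}\omega(u_i)+\frac12\sum_{\langle ij\rangle}(u_i-u_j)^2,$$

$$\omega(r)=T[r\ln r+(1-r)\ln(1-r)]-\mu r-4r^2.$$

For $\mu\ne\mu_{sat}$, $\omega$ has a unique, nondegenerate global minimum $\rho_{eq}$. This is $\rho_g$ below saturation and $\rho_l$ above it. Comparing a minimizer of $\Omega$ with the constant $\rho_{eq}$ gives

$$\sum_{\text{pores}}(u_i-\rho_{eq})^2\le C\big(\#\{\text{gel sites in }\Lambda\}+|\partial\Lambda|\big).$$

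The equilibrium isotherm is thus $\rho_{eq}+O(\sqrt{1-p})$.

With exterior value $y$, the minimizer extends to a supersolution and lies above $U^{ads}$. With exterior value $\rho_g$, it extends to a subsolution and lies below $U^{des}$. Letting $\Lambda$ grow, we obtain

$$\mathbb E(U_0^{ads}-\rho_g)\le C\sqrt{1-p}\quad(\mu<\mu_{sat}),$$

$$\mathbb E(\rho_l-U_0^{des})_+\le C\sqrt{1-p}\quad(\mu>\mu_{sat}).$$

For Poisson gels these bounds give $\mu_D^\circ\le\mu_{sat}\le\mu_A^\circ$, which completes Theorem 2. For fractal gels, the second bound and (2) give the second half of Theorem 1(b). ∎

## V. SUMMARY AND CONCLUSION

The local mean-field adsorption isotherm has a true discontinuity at finite porosity, in three dimensions and in the thermodynamic limit. In an interval of temperatures below $T_c$, this holds for every sufficiently light, uniformly fractal gel with $d_f<2$, and the jump has nearly full height. The condition $d_f<2$ enters both branches. It makes the gel negligible compared with an interface of the same size, which prevents nucleation. It also leaves open channels through which vapor enters from the surface.

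For Poisson gels, the rectangular limit holds at every subcritical temperature, and the correction at fixed $\mu$ is $O(1-p)$. At the parameters of DKRT, $y=2$ and $T/T_c=0.45$, a gel of strands has

$$\mu_-\simeq-5.249<\mu_D^\circ\le-4.05<-4\le\mu_A^\circ.$$

The bound $-4.05$ is consistent with the value $-4.11$ that DKRT found numerically for the depinning of a [110] interface.

These results have the following limits.

- They do not cover the DLCA ensemble itself, whose rare dense regions may violate the uniform covering condition.
- Theorem 1 gives no numerical value of $T_0$. Its jump occurs above saturation and is controlled by nucleation, whereas the jump computed by DKRT at 95% porosity occurs below saturation.
- For Poisson gels, and for desorption in both classes, we prove sharpness only in a limit. A discontinuity at fixed porosity remains open there, as does the corresponding RFIM question of Ref. [10].
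- The width bound in Theorem 2 relies on lattice pinning and on strands aligned with the bonds. The width in Theorem 1 requires neither.
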